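\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Sharp long-time Strichartz estimates on waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of the best constant in the $L^2\to L^p$ Strichartz estimate on $\R^m\times\T^n$, for data of frequency at most $N$ and a time interval of length $T$. This proves a conjecture of Deng, Di, Ma, Yan and Yang in all dimensions and for all exponents. At every exponent but one, the constant is expressed without any $\epsilon$-loss in terms of the Strichartz constant of $\T^n$. The result follows from a two-sided bound which holds on $\R^m\times Y$ for an arbitrary closed manifold $Y$. Its proof combines wave packets in the Euclidean variable, the Hausdorff--Young inequality and a bilinear estimate for averages along lines. We also obtain essentially sharp bounds when $Y$ is a Diophantine torus of dimension at most $m+1$, or a sphere of dimension at least three.
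\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed Riemannian manifold of dimension $n\geq1$, let $m\geq1$, and put $d=m+n$. On the product $\R^m_x\times Y_y$ we consider the Schr\"odinger group
\[
U(t)=U_0(t)V(t),\qquad U_0(t)=e^{\frac{it}{2\pi}\Delta_x},\qquad V(t)=e^{\frac{it}{2\pi}\Delta_Y}.
\]
The factor $2\pi$ only affects implicit constants. For $N\geq1$, let $E_N$ be the span of the eigenfunctions of $-\Delta_Y$ with eigenvalue at most $4\pi^2N^2$. We say that $f\in L^2(\R^m;E_N)$ \textit{has frequency at most $N$} if its Fourier transform in $x$ is supported in $\{|\xi|\leq N\}$. The Strichartz constants of the product and of its cross-section are
\begin{align*}
C_p(T,N)&=\sup\big\{\|U(t)f\|_{L^p([0,T]\times\R^m\times Y)}:\ \|f\|_{L^2}=1,\ f\text{ has frequency at most }N\big\},\\
S_p(\tau,N)&=\sup\big\{\|V(t)g\|_{L^p([0,\tau]\times Y)}:\ \|g\|_{L^2}=1,\ g\in E_N\big\}.
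\end{align*}
Since $C_2(T,N)=T^{1/2}$ and $C_\infty(T,N)\sim N^{d/2}$, we assume from now on that $2<p<\infty$.

The main example is the torus $\T^n_\beta$, by which we mean $\R^n/\Z^n$ with the Laplacian $\sum_j\beta_j\partial_j^2$, where $\beta\in(0,\infty)^n$. It is \textit{rational} if all the ratios $\beta_i/\beta_j$ are rational. We write $\T^n$ when $\beta=(1,\dots,1)$. The product $\R^m\times\T^n_\beta$ is called a \textit{waveguide}.

\subsection{The conjecture}
The following exponents will be used throughout:
\begin{equation}\label{exponents}
\sigma=\frac12-\frac1p,\qquad s_j=\frac j2-\frac{j+2}{p},\qquad p_j=2+\frac4j,\qquad \gamma=\frac{m+2}{2p}-\frac m4 .
\end{equation}
Thus $s_j>0$ exactly when $p>p_j$, and $\gamma>0$ exactly when $p<p_m$. Deng, Di, Ma, Yan and Yang \cite[Section 1.2]{DDMYY} proposed the following answer for the size of $C_p$.

\begin{conj}\label{conjA}
On $\R^m\times\T^n$, for all $T,N\geq1$ and every $\epsilon>0$,
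\[
C_p(T,N)\lesssim_\epsilon N^\epsilon\Big[\,T^{\frac{m+2}{2p}-\frac m4}+T^{\frac{m+2}{2p}-\frac m4}N^{\frac n2-\frac{n+2}p}+N^{\frac d2-\frac{d+2}p}\Big].
\]
\end{conj}

The three terms are $T^\gamma$, $T^\gamma N^{s_n}$ and $N^{s_d}$, and each is attained by an example in \cite{DDMYY}. The first comes from a packet of width $\sqrt T$ in $x$ which is constant in $y$. The second comes from the same packet multiplied by a solution on the torus which refocuses once in every period. The third comes from a solution which focuses at a single point of space-time.

\subsection{Known results}
The state of Conjecture \ref{conjA} can be summarized as follows.
\begin{itemize}
\item For $p\leq p_d$ and for $p\geq p_m$, it is deduced in \cite{DDMYY} from the global-in-time estimate of Barron \cite{Barron}, which extends earlier work of Hani--Pausader \cite{HP}.
\item For $p_d<p<p_m$, Barron's estimate gives the product $T^\gamma N^{s_d}$, whereas the conjecture predicts a sum. In this range the conjecture is proved in \cite{DDMYY} at the single exponent $p=4$, by a counting argument.
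\item On $\R^2\times\T$ and $\R\times\T^2$, partial improvements for the other exponents in this range are obtained in \cite{DDMYY} by a level set argument.
\item At $p=p_d$, estimates without $\epsilon$-loss on $\R\times\T$ are due to Takaoka--Tzvetkov \cite{TT} and Barron--Christ--Pausader \cite{BCP}. Recently Yang \cite{Yang} showed, for all $m$ and $n$, that the best constant in the lossless estimate at $p=p_d$ is comparable to the Strichartz constant of $\T^n$ at the same exponent. This is the earlier result closest in form to Theorem \ref{thmrational} below.
\end{itemize}

We also recall what is known on the torus itself. For $Y=\T^n_\beta$, set $K_p(N)=S_p(1,N)$. By Bourgain--Demeter \cite[Theorem 2.4]{BD}, for every $\beta$,
\begin{equation}\label{BD}
1+N^{s_n}\lesssim K_p(N)\lesssim_\epsilon N^\epsilon(1+N^{s_n}).
\end{equation}
The factor $N^\epsilon$ can be dropped if $p>p_n$, see Killip--Visan \cite{KV}. One has $K_p(N)\sim1$ on $\T$ for $p\leq4$ \cite{Zygmund}, and on $\T^2$ for $p<4$ \cite{Yang}. Finally, $K_4(N)\sim(\log 2N)^{1/4}$ on $\T^2$ by Herr--Kwak \cite{HK}. Of these facts, only \eqref{BD} enters the proofs of our theorems.

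\subsection{New results}
Our first theorem proves the conjecture in a more precise form.

\begin{thm}[Rational tori]\label{thmrational}
Let $Y=\T^n_\beta$ be rational, and let $T,N\geq1$. If $p\neq p_d$, then
\begin{equation}\label{exact}
C_p(T,N)\sim T^\gamma K_p(N)+N^{s_d}.
\end{equation}
If $p=p_d$, then
\[
T^\gamma K_p(N)\lesssim C_p(T,N)\lesssim\big(T^\gamma+\sqrt{\log 2N}\,\big)K_p(N).
\]
The upper bounds hold for irrational $\beta$ as well. In particular, Conjecture \ref{conjA} is true for all $m$, $n$ and $p$.
\end{thm}

Inserting the known values of $K_p$ in \eqref{exact} gives the exact order of magnitude on both three-dimensional waveguides, in the whole range which was open. On $\R^2\times\T$,
\[
C_p(T,N)\sim T^{\frac2p-\frac12}+N^{\frac32-\frac5p}\qquad\text{if }\tfrac{10}3<p<4,
\]
and on $\R\times\T^2$,
\[
C_p(T,N)\sim N^{\frac32-\frac5p}+T^{\frac3{2p}-\frac14}\cdot
\begin{cases}
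1&\text{if }\frac{10}3<p<4,\\
(\log2N)^{1/4}&\text{if }p=4,\\
N^{1-\frac4p}&\text{if }4<p<6.
\end{cases}
\]
On $\R\times\T^n$ with $n\geq3$ we get $C_4(T,N)\sim T^{1/8}N^{(n-2)/4}+N^{(n-1)/4}$. Together with the case $n=2$ above, this answers the question, raised in \cite[Section 3.1]{DDMYY}, of the optimal constant at $p=4$.

For nonlinear applications, one wants to know for how long the scale-invariant estimate remains valid. This can be read off from \eqref{BD} and \eqref{exact}.

\begin{cor}\label{cortime}
Let $Y$ be a rational torus, let $p_d<p<p_m$, and put $\theta_*=\gamma^{-1}(s_d-\max(0,s_n))$. The bound $C_p(N^\theta,N)\lesssim N^{s_d}$ holds if $0\leq\theta<\theta_*$, and fails if $\theta>\theta_*$.
\end{cor}

The table compares $\theta_*$ with the exponents obtained, up to $\epsilon$-loss, in \cite{DDMYY}.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\text{waveguide}&\text{range}&\text{exponent in \cite{DDMYY}}&\theta_*\\ \hline
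\R^2\times\T&\frac{10}3<p<4&\frac34(3p-10)&\frac{3p-10}{4-p}\\
\R\times\T^2&\frac{10}3<p<4&\frac14(3p-10)&\frac{2(3p-10)}{6-p}\\
\R\times\T^2&4<p<6&p-2&\frac{2(p-2)}{6-p}
\end{array}
\]

On an irrational torus, refocusing is rarer and the middle term of Conjecture \ref{conjA} should disappear. We say that $\beta$ is \textit{Diophantine} if, for every $\epsilon>0$,
\begin{equation}\label{dioph}
|\beta\cdot k|\gtrsim_\epsilon|k|^{-(n-1)-\epsilon}\qquad\text{for all }k\in\Z^n\setminus\{0\}.
\end{equation}
Almost every $\beta$ has this property.

\begin{thm}[Diophantine tori]\label{thmdioph}
Let $Y=\T^n_\beta$ with $\beta$ Diophantine, and assume that $n\leq m+1$. Then, for all $T,N\geq1$,
\[
T^\gamma+N^{s_d}\lesssim C_p(T,N)\lesssim_\epsilon N^\epsilon\big(T^\gamma+N^{s_d}\big).
\]
\end{thm}

This covers all three-dimensional waveguides with a Diophantine cross-section. It is the analog for waveguides of the conjecture of Deng--Germain--Guth \cite{DGG} on generic tori.

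Both theorems are consequences of the next one, in which the cross-section is arbitrary.

\begin{thm}[General cross-section]\label{thmproduct}
Let $N\geq1$ and $T\geq N^{-2}$, and let $\mathcal D$ be the set of numbers $2^{-j}T$, with $j\geq 0$ an integer, which are at least $N^{-2}$. For every closed manifold $Y$,
\[
\max_{\tau\in\mathcal D}\ \tau^{-m\sigma}S_p(\tau,N)^2\ \lesssim\ C_p(T,N)^2\ \lesssim\ \sum_{\tau\in\mathcal D}\tau^{-m\sigma}S_p(\tau,N)^2 .
\]
The implicit constants depend only on $m$ and $p$.
\end{thm}

The factor $\tau^{-m\sigma}$ is the rate of decay of $U_0(\tau)$ from $L^{p'}(\R^m)$ to $L^p(\R^m)$. So the theorem says that, at each time scale, the dispersive estimate on $\R^m$ can be multiplied by the Strichartz estimate on $Y$. This is not formal, because both estimates involve the same time variable and no dispersive estimate is assumed on $Y$.

As an illustration with a curved cross-section, we treat spheres. Let
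\[
\mu=\max\Big(\frac{n-1}2\,\sigma,\ n\sigma-\frac12\Big)
\]
be the exponent in Sogge's bound \cite{Sogge} for spherical harmonics.

\begin{thm}[Spheres]\label{thmsphere}
Let $Y=\Sph^n$ with $n\geq3$, and put $B=T^\gamma(N^\mu+N^{s_n})+N^{s_d}$. Then $B\lesssim C_p(T,N)\lesssim_\epsilon N^\epsilon B$ for all $T,N\geq1$.
\end{thm}

\subsection{Organization of the paper}

\textit{Section \ref{sec:lines}} proves a bilinear inequality for averages along lines in $\R\times\R^m$. It rests on the fact that a line is determined by its positions at two distinct times. The same fact underlies the dispersive estimate for kinetic transport, see Castella--Perthame \cite{CP}.

\textit{Section \ref{sec:packets}} proves Theorem \ref{thmproduct}. As in Keel--Tao \cite{KT}, the $TT^*$ form is split according to the distance between the two times. Each piece is expanded in wave packets \cite{CF} in the Euclidean variable alone. The estimate on $Y$ is applied along each packet, and the packets are then summed by the Hausdorff--Young inequality and Section \ref{sec:lines}. Mixed phase-space norms like the one we use appear in the work of Cordero--Nicola \cite{CN} on the Euclidean equation.

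\textit{Section \ref{sec:torus}} bounds $S_p(\tau,N)$ on the torus. Short times are handled by splitting the frequencies into residue classes. Long times, in the Diophantine case, are handled by a sixth moment computation as in \cite{Bourgain,DGG}.

\textit{Section \ref{sec:main}} sums over the time scales to obtain Theorems \ref{thmrational} and \ref{thmdioph}.

\textit{Section \ref{sec:sphere}} does the same for spheres.

\subsection{Limitations of the method}

\textit{At the exponent $p=p_d$}, all the scales $N^{-2}\leq\tau\leq1$ contribute equally to our bound, and adding them costs a logarithm. At this one exponent, the results of \cite{TT,BCP,Yang} are more precise than ours.

\textit{For $p\leq p_n$}, the $\epsilon$-loss in \eqref{BD} passes to the waveguide. By \eqref{exact}, it can be removed for all $T$ on the waveguide only if it can be removed on the torus.

\textit{For Diophantine tori with $n\geq m+2$}, we do not know whether the conclusion of Theorem \ref{thmdioph} holds. By Theorem \ref{thmproduct} it would follow from the conjecture of \cite{DGG} in the range $p_n<p<6$.

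\textit{The Euclidean factor} cannot be replaced by a torus, on which two points are joined by many geodesics. Our argument therefore gives nothing new on compact manifolds.

\section{Notations}

\noindent\textit{Inequalities.} The notation $A\lesssim B$ stands for $A\leq CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. Outside Theorem \ref{thmproduct}, the constant may depend on $m$, $p$, $Y$ and, where it appears, $\epsilon$. It never depends on $N$, $T$, $\tau$ or the functions involved.

\medskip
\noindent\textit{Exponents.} We write $r=p'\in(1,2)$. From \eqref{exponents},
\begin{equation}\label{identities}
\frac1r-\frac12=\sigma,\qquad s_j=(j+2)\sigma-1,\qquad s_d=s_n+m\sigma=s_m+n\sigma,\qquad 2\gamma=\frac2p-m\sigma .
\end{equation}

\medskip
\noindent\textit{Fourier transform.} We set $e(z)=e^{2\pi iz}$ and $\widehat h(\xi)=\int h(x)e(-x\cdot\xi)\dd x$. Then $U_0(t)$ has symbol $e(-t|\xi|^2)$. On $\T^n_\beta$, the symbol of $V(t)$ is $e(-t\sum_j\beta_jk_j^2)$.

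\medskip
\noindent\textit{The cross-section.} Let $\Pi$ be the orthogonal projection of $L^2(Y)$ onto $E_N$. Since $V(t)$ is a unitary group which preserves $E_N$, the interval $[0,\tau]$ in the definition of $S_p$ can be replaced by any interval $I$ of length $\tau$. Two consequences are
\begin{equation}\label{subadd}
S_p(\tau,N)\leq\lceil\tau/\tau'\rceil^{1/p}S_p(\tau',N)\qquad(\tau,\tau'>0)
\end{equation}
and, by duality,
\begin{equation}\label{dualS}
\Big\|\int_IV(-t)\Pi h(t)\dd t\Big\|_{L^2(Y)}\leq S_p(|I|,N)\,\|h\|_{L^r(I\times Y)}.
\end{equation}
If $V$ is periodic in time, as it is on rational tori and on spheres, then repeating an extremizer for $[0,1]$ in every period gives
\begin{equation}\label{periodic}
S_p(\tau,N)\sim\tau^{1/p}S_p(1,N)\qquad(\tau\geq1).
\end{equation}

\section{Averages along lines}\label{sec:lines}

Let $I$ be a bounded interval and let $A(t,z,\xi)\geq0$ be measurable on $I\times\R^m\times\R^m$. We take its $L^r$ norm along the line $z=a+2t\xi$:
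\[
X_IA(a,\xi)=\Big(\int_IA(t,a+2t\xi,\xi)^r\dd t\Big)^{1/r}.
\]
The size of $A$ is measured by the mixed norm
\[
\|A\|_*=\Big(\int_I\int_{\R^m}\|A(t,z,\cdot)\|_{L^p(\R^m)}^r\dd z\dd t\Big)^{1/r}.
\]

\begin{lem}\label{lemlines}
If the intervals $I$ and $J$ are at distance at least $\tau>0$, then
\[
\iint_{\R^m\times\R^m}X_IA(a,\xi)\,X_JB(a,\xi)\dd a\dd\xi\leq(2\tau)^{-2m\sigma}\|A\|_*\|B\|_* .
\]
\end{lem}

\begin{proof}
We may assume that $\|A\|_*=\|B\|_*=1$.

\step{Step 1. Separating the position from the frequency.}
Let $\alpha(t,z)=\|A(t,z,\cdot)\|_{L^p}$. Outside a null set we can write $A=\alpha A_0$, where
\[
\int A_0(t,z,\xi)^p\dd\xi\leq1\quad\text{for all }(t,z),\qquad\int_I\int\alpha^r\dd z\dd t=1 .
\]
Null sets play no role, because $(t,a,\xi)\mapsto(t,a+2t\xi,\xi)$ preserves Lebesgue measure. Define
\begin{align*}
A_1(a,\xi)&=\int_I\alpha(t,a+2t\xi)^rA_0(t,a+2t\xi,\xi)^p\dd t,\\
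A_2(a,\xi)&=\int_I\alpha(t,a+2t\xi)^r\dd t .
\end{align*}
We apply H\"older's inequality with exponent $p/r$ and the measure $\alpha(t,a+2t\xi)^r\dd t$. As $\frac1r-\frac1p=1-\frac2p$, the result is
\[
X_IA\leq A_1^{1/p}A_2^{1-2/p}.
\]
Define $\widetilde\alpha$, $B_1$ and $B_2$ from $B$ in the same way. A second application of H\"older's inequality gives
\begin{equation}\label{threefactors}
\iint X_IA\,X_JB\leq\Big(\iint A_1\Big)^{1/p}\Big(\iint B_1\Big)^{1/p}\Big(\iint A_2B_2\Big)^{1-2/p}.
\end{equation}

\step{Step 2. The first two factors.}
For fixed $t$ and $\xi$, substitute $z=a+2t\xi$. Then
\[
\iint A_1\dd a\dd\xi=\int_I\int\alpha(t,z)^r\Big(\int A_0(t,z,\xi)^p\dd\xi\Big)\dd z\dd t\leq1 ,
\]
and likewise $\iint B_1\leq1$.

\step{Step 3. The last factor.}
For fixed $t\in I$ and $t'\in J$, the linear map $(a,\xi)\mapsto(z,z')=(a+2t\xi,a+2t'\xi)$ has Jacobian $|2(t-t')|^m\geq(2\tau)^m$. Hence
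\[
\iint A_2B_2\dd a\dd\xi=\int_I\int_J\iint\frac{\alpha(t,z)^r\,\widetilde\alpha(t',z')^r}{|2(t-t')|^m}\dd z\dd z'\dd t'\dd t\leq(2\tau)^{-m}.
\]
Since $1-\frac2p=2\sigma$, the lemma follows from \eqref{threefactors}.
\end{proof}

\section{The approach by wave packets}\label{sec:packets}

In this section we prove Theorem \ref{thmproduct}. We fix $N$ and $p$, and abbreviate $S(\tau)=S_p(\tau,N)$. For a bounded interval $I$ and $F\in L^r\cap L^2(I\times\R^m\times Y)$, let
\[
R_IF=\int_IU(-t)\Pi F(t)\dd t\ \in L^2(\R^m;E_N),\qquad\|F\|_I=\|F\|_{L^r(I\times\R^m\times Y)}.
\]
The main step is a bound for the interaction of two separated time intervals. It requires no frequency localization in $x$.

\begin{prop}\label{propfar}
Let $I$ and $J$ be intervals of length $\tau$. Assume that they are at distance at least $\tau$, and that they lie in a common interval of length $4\tau$. Then
\[
|\langle R_IF,R_JG\rangle|\lesssim\tau^{-m\sigma}S(\tau)^2\,\|F\|_I\|G\|_J .
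\]
\end{prop}

We first explain how the theorem follows from this.

\begin{proof}[Proof of Theorem \ref{thmproduct}]
\textit{The lower bound.}
Fix a smooth $\psi\geq0$ supported in $\{|\xi|\leq\frac1{10}\}$, with $\|\psi\|_{L^2}=1$. Given $\tau\in\mathcal D$, define $h$ by $\widehat h(\xi)=\tau^{m/4}\psi(\sqrt\tau\,\xi)$. Then $\|h\|_{L^2}=1$, and $\widehat h$ is supported in $\{|\xi|\leq N\}$.

If $0\leq t\leq\tau$ and $|x|\leq\sqrt\tau$, then $|x\cdot\xi-t|\xi|^2|\leq\frac18$ on the support of $\widehat h$. So $|U_0(t)h(x)|\gtrsim\tau^{-m/4}$ there, and
\[
\|U_0(t)h\|_{L^p(\R^m)}\gtrsim\tau^{-m\sigma/2}\qquad(0\leq t\leq\tau).
\]
Taking $f(x,y)=h(x)g(y)$ with $g\in E_N$ gives $C_p(T,N)\gtrsim\tau^{-m\sigma/2}S(\tau)$.

\step{Duality and decomposition in time.}
Let $\chi$ be a real function in $C_0^\infty(\R^m)$ which equals $1$ on the unit ball, and let $P=\chi(D_x/N)$ be the multiplier with symbol $\chi(\xi/N)$. It is bounded on $L^r$, uniformly in $N$. If $f$ has frequency at most $N$, then $\int_0^T\langle U(t)f,F(t)\rangle\dd t=\langle f,R_{[0,T]}PF\rangle$. It therefore suffices to prove that
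\begin{equation}\label{goal}
\|R_{[0,T]}PF\|_{L^2}^2\lesssim\sum_{\tau\in\mathcal D}\tau^{-m\sigma}S(\tau)^2\,\|F\|_{[0,T]}^2 .
\end{equation}

Let $\tau_0\in[N^{-2},2N^{-2})$ be the least element of $\mathcal D$. Call two dyadic subintervals of $[0,T]$ of the same length \textit{close} if they are equal or adjacent. Starting from $[0,T]\times[0,T]$, divide each product of close intervals into four, and stop when the length $\tau_0$ is reached. This partitions $[0,T]^2$ into squares $I\times J$ of two kinds:
\begin{itemize}
\item $I$ and $J$ are close and have length $\tau_0$;
\item $I$ and $J$ have length $\tau\in\mathcal D$ and satisfy the hypotheses of Proposition \ref{propfar}.
\end{itemize}
The left-hand side of \eqref{goal} is the sum of $\langle R_IPF,R_JPF\rangle$ over all these squares. Each interval has at most six partners. Since $r\leq2$, the squares of any one side length $\tau$ satisfy
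\begin{equation}\label{pairs}
\sum_{I\times J}\|F\|_I\|F\|_J\leq6\sum_{|I|=\tau}\|F\|_I^2\leq6\,\|F\|_{[0,T]}^2 .
\end{equation}

\step{Separated intervals.}
By Proposition \ref{propfar}, applied to $PF$, and by \eqref{pairs}, the squares of the second kind contribute at most a constant times the right-hand side of \eqref{goal}.

\step{Close intervals.}
Let $|I|=\tau_0$ and $f\in L^2(\R^m;E_N)$. For fixed $t$ and $y$, Bernstein's inequality and the unitarity of $U_0(t)$ give
\[
\|PU(t)f(\cdot,y)\|_{L^p_x}\lesssim N^{m\sigma}\|V(t)f(\cdot,y)\|_{L^2_x}.
\]
We take the $L^p(I\times Y)$ norm and use Minkowski's inequality:
\[
\|PU(t)f\|_{L^p(I\times\R^m\times Y)}\lesssim N^{m\sigma}\big\|\,\|V(t)f(x,\cdot)\|_{L^p(I\times Y)}\big\|_{L^2_x}\leq N^{m\sigma}S(\tau_0)\|f\|_{L^2}.
\]
By duality, $\|R_IPF\|_{L^2}\lesssim\tau_0^{-m\sigma/2}S(\tau_0)\|F\|_I$. By the Cauchy--Schwarz inequality and \eqref{pairs}, the squares of the first kind contribute $O\big(\tau_0^{-m\sigma}S(\tau_0)^2\|F\|_{[0,T]}^2\big)$. This proves \eqref{goal}.
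\end{proof}

\begin{proof}[Proof of Proposition \ref{propfar}]
A translation in time multiplies $R_IF$ and $R_JG$ by the same unitary operator. So we may assume that $I,J\subset[0,4\tau]$.

\step{Step 1. Wave packets in the Euclidean variable.}
Let $\phi(x)=(2/\tau)^{m/4}e^{-\pi|x|^2/\tau}$, which has $L^2$ norm $1$, and let $\phi_t=U_0(t)\phi$. Explicitly,
\[
|\phi_t(x)|=\Big(\frac{2\tau}{\tau^2+4t^2}\Big)^{m/4}\exp\Big(-\frac{\pi\tau|x|^2}{\tau^2+4t^2}\Big),
\]
so that
\begin{equation}\label{window}
\|\phi_t\|_{L^r(\R^m)}\lesssim\tau^{-\frac m4+\frac m{2r}}=\tau^{m\sigma/2}\qquad(0\leq t\leq4\tau).
\end{equation}
For $a,\xi\in\R^m$, put $\phi^{a,\xi}(x)=e(x\cdot\xi)\phi(x-a)$. By Galilean invariance,
\begin{equation}\label{galilean}
U_0(t)\phi^{a,\xi}(x)=e(x\cdot\xi-t|\xi|^2)\,\phi_t(x-a-2t\xi).
\end{equation}
To $f\in L^2(\R^m;E_N)$ we associate the coefficients
\[
f^{a,\xi}=\int_{\R^m}f(x,\cdot)\,\overline{\phi^{a,\xi}(x)}\dd x\ \in E_N .
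\]
Plancherel's theorem in $\xi$, followed by integration in $a$, shows that
\begin{equation}\label{resolution}
\langle f,g\rangle=\iint\langle f^{a,\xi},g^{a,\xi}\rangle_{L^2(Y)}\dd a\dd\xi .
\end{equation}

\step{Step 2. The estimate on $Y$ along one packet.}
Define
\[
W(t,z,\xi,y)=\int_{\R^m}F(t,x,y)\,\overline{\phi_t(x-z)}\,e(-x\cdot\xi)\dd x,\qquad A(t,z,\xi)=\|W(t,z,\xi,\cdot)\|_{L^r(Y)}.
\]
By \eqref{galilean},
\[
(R_IF)^{a,\xi}=\int_IV(-t)\,\Pi\big[e(t|\xi|^2)\,W(t,a+2t\xi,\xi,\cdot)\big]\dd t .
\]
The factor $e(t|\xi|^2)$ has modulus one, so \eqref{dualS} gives
\[
\|(R_IF)^{a,\xi}\|_{L^2(Y)}\leq S(\tau)\,X_IA(a,\xi).
\]
Define $B$ from $G$ in the same way. Then \eqref{resolution} and Lemma \ref{lemlines} yield
\begin{equation}\label{almost}
|\langle R_IF,R_JG\rangle|\leq S(\tau)^2\iint X_IA\,X_JB\dd a\dd\xi\leq(2\tau)^{-2m\sigma}S(\tau)^2\|A\|_*\|B\|_* .
\end{equation}

\step{Step 3. Summing over the frequencies.}
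For fixed $(t,z,y)$, the function $W(t,z,\cdot,y)$ is the Fourier transform of $F(t,\cdot,y)\overline{\phi_t(\cdot-z)}$. We use Minkowski's inequality, which applies since $p\geq r$, and then the Hausdorff--Young inequality:
\[
\|A(t,z,\cdot)\|_{L^p}^r\leq\int_Y\|W(t,z,\cdot,y)\|_{L^p}^r\dd y\leq\int_Y\int_{\R^m}|F(t,x,y)|^r|\phi_t(x-z)|^r\dd x\dd y .
\]
Integrating in $z$ and $t$ and using \eqref{window}, we find $\|A\|_*\lesssim\tau^{m\sigma/2}\|F\|_I$. In the same way, $\|B\|_*\lesssim\tau^{m\sigma/2}\|G\|_J$. Substituting into \eqref{almost} finishes the proof.
\end{proof}

\begin{rem}
The geometry of $Y$ was not used. Theorem \ref{thmproduct} holds for any continuous unitary group $V(t)$ on a finite-dimensional subspace of $L^2\cap L^\infty$ of a $\sigma$-finite measure space.
\end{rem}

\section{The torus on short and on long time intervals}\label{sec:torus}

Here $Y=\T^n_\beta$. For $b\in\Z^n$ we write $\beta b=(\beta_jb_j)_j$. Galilean invariance takes the form
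\begin{equation}\label{galtorus}
\big|V(t)[e(b\cdot y)g](y)\big|=\big|(V(t)g)(y-2t\beta b)\big| .
\end{equation}
For $M\geq1$ and a fixed $C\geq 1$, the frequencies in $E_{CM}$ are covered by $O(1)$ integer translates of those in $E_M$. Hence $K_p$, which is nondecreasing, satisfies
\begin{equation}\label{doubling}
K_p(CM)\lesssim_CK_p(M).
\end{equation}

\subsection{Short times}

\begin{lem}\label{lemshort}
For every $\beta$ and for $N^{-2}\leq\tau\leq1$,
\[
S_p(\tau,N)\lesssim\tau^{-s_n/2}K_p(N\sqrt\tau).
\]
\end{lem}

\begin{proof}
Let $L=\lfloor\tau^{-1/2}\rfloor$, so that $1\leq L\leq N$ and $\tau\leq L^{-2}\leq4\tau$. Let $g\in E_N$ and $u=V(t)g$. All norms of space-time functions in this proof are taken on $[0,L^{-2}]\times\T^n$.

\step{Step 1. One residue class.}
Sorting the frequencies of $g$ modulo $L$, we write
\[
g(y)=\sum_{b\in\{0,\dots,L-1\}^n}e(b\cdot y)\,g_b(Ly),\qquad\sum_b\|g_b\|_{L^2}^2=\|g\|_{L^2}^2,
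\]
with $g_b\in E_{CN/L}$ for a constant $C$. Let $u_b$ be the evolution of the term with index $b$. By \eqref{galtorus} and scaling,
\[
|u_b(t,y)|=\big|(V(L^2t)g_b)(Ly-2Lt\beta b)\big| .
\]
Multiplication by $L$ preserves the measure of the torus. So, by \eqref{doubling},
\begin{equation}\label{oneclass}
\|u_b\|_{L^p}\lesssim L^{-2/p}K_p(N\sqrt\tau)\,\|g_b\|_{L^2}.
\end{equation}

\step{Step 2. Adding the classes.}
For $c\in(\Z/L\Z)^n$ we have $u(t,y+c/L)=\sum_be(b\cdot c/L)\,u_b(t,y)$. The Hausdorff--Young inequality on this finite group gives
\[
\Big(L^{-n}\sum_c|u(t,y+c/L)|^p\Big)^{1/p}\leq\Big(\sum_b|u_b(t,y)|^r\Big)^{1/r}.
\]
The $L^p$ norm of the left-hand side is $\|u\|_{L^p}$. By the inequalities of Minkowski and H\"older,
\[
\|u\|_{L^p}\leq\Big(\sum_b\|u_b\|_{L^p}^r\Big)^{1/r}\leq L^{n\sigma}\Big(\sum_b\|u_b\|_{L^p}^2\Big)^{1/2}.
\]
We conclude by \eqref{oneclass}, since $n\sigma-\frac2p=s_n$ and $L\sim\tau^{-1/2}$.
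\end{proof}

\subsection{Long times}
The next lemma is essentially the case $p=6$ of the results in \cite{DGG}. We include the short proof.

\begin{lem}\label{lemlong}
If $\beta$ is Diophantine, $p\leq6$ and $\tau\geq N^{2n-2}$, then $S_p(\tau,N)\lesssim_\epsilon N^\epsilon\tau^{1/p}$.
\end{lem}

\begin{proof}
By H\"older's inequality it is enough to treat $p=6$. For $g\in E_N$ and $u=V(t)g$, expand
\[
u^3=\sum_{\ell,\nu\in\Z^n}c_{\ell,\nu}\,e(\ell\cdot y-t\,\beta\cdot\nu),\qquad c_{\ell,\nu}=\sum\widehat g(k)\widehat g(k')\widehat g(k'').
\]
The last sum is over the triples such that, for every $j$,
\[
k_j+k_j'+k_j''=\ell_j,\qquad k_j^2+k_j'^2+k_j''^2=\nu_j .
\]
With $v=3k_j-\ell_j$ and $v'=3k_j'-\ell_j$, these equations imply $2(v^2+vv'+v'^2)=9\nu_j-3\ell_j^2$. By the divisor bound for Eisenstein integers, they have $O(N^\epsilon)$ solutions. The Cauchy--Schwarz inequality then gives $\sum|c_{\ell,\nu}|^2\lesssim N^\epsilon\|g\|_{L^2}^6$.

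Only vectors with $|\nu|\lesssim N^2$ occur. By \eqref{dioph}, there is $\tau_1\sim N^{2n-2+\epsilon}$ such that $|\beta\cdot(\nu-\nu')|>1/\tau_1$ for any two distinct such vectors. Take a Schwartz function $w\geq\mathbf 1_{[0,1]}$ with $\widehat w$ supported in $[-1,1]$. By orthogonality,
\[
\int_0^{\tau_1}\int_{\T^n}|u|^6\dd y\dd t\leq\int_\R\int_{\T^n}w(t/\tau_1)|u^3|^2\dd y\dd t=\tau_1\widehat w(0)\sum_{\ell,\nu}|c_{\ell,\nu}|^2 .
\]
By \eqref{subadd}, $S_6(\tau,N)^6\lesssim N^\epsilon(\tau+\tau_1)\lesssim N^{2\epsilon}\tau$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

We begin with two standard facts about the term $N^{s_d}$. The argument for the second goes back to Tzvetkov--Visciglia \cite{TV}.

\begin{lem}\label{lemeasy}
Let $Y$ be any closed manifold, and let $T,N\geq1$.
\begin{enumerate}
\item We have $S_p(\tau,N)\gtrsim N^{s_n}$ for $\tau\geq N^{-2}$, and $C_p(T,N)\gtrsim N^{s_d}$.
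\item If $p\geq p_m$, then $C_p(T,N)\lesssim N^{s_d}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Weyl's law $\dim E_N\sim N^n$ and the Bernstein inequalities $\|\nabla^jg\|_{L^\infty}\lesssim N^{j+n/2}\|g\|_{L^2}$ for $g\in E_N$.

\step{Proof of part 1.}
The kernel of $\Pi$ has trace $\dim E_N$. So there are $y_0\in Y$ and $g\in E_N$ with $\|g\|_{L^2}=1$ and $|g(y_0)|\gtrsim N^{n/2}$. By the Bernstein inequalities, $|V(t)g(y)|\gtrsim N^{n/2}$ whenever $0\leq t\leq cN^{-2}$ and $\operatorname{dist}(y,y_0)\leq cN^{-1}$, for a small constant $c$. This gives the first claim. The second follows from Theorem \ref{thmproduct}, applied with the least element of $\mathcal D$.

\step{Proof of part 2.}
For $p\geq p_m$, Strichartz's estimate \cite{Strichartz} and Bernstein's inequality show that $\|U_0(t)h\|_{L^p(\R\times\R^m)}\lesssim N^{s_m}\|h\|_{L^2}$ when $\widehat h$ is supported in $\{|\xi|\leq N\}$. By Bernstein's inequality on $Y$, the unitarity of $V(t)$ and Minkowski's inequality,
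\[
\|U(t)f\|_{L^p}\lesssim N^{n\sigma}\|U_0(t)f\|_{L^p_{t,x}L^2_y}\leq N^{n\sigma}\|U_0(t)f\|_{L^2_yL^p_{t,x}}\lesssim N^{n\sigma+s_m}\|f\|_{L^2}.
\]
The exponent equals $s_d$ by \eqref{identities}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrational}]
\textit{Lower bounds.}
Theorem \ref{thmproduct} with $\tau=T$, together with \eqref{periodic}, gives $C_p(T,N)\gtrsim T^\gamma K_p(N)$. This is the only place where $\beta$ needs to be rational. The bound $C_p(T,N)\gtrsim N^{s_d}$ is in Lemma \ref{lemeasy}.

By the same lemma, the upper bound holds if $p\geq p_m$. So we assume that $p<p_m$, that is $\gamma>0$, and we estimate the sum in Theorem \ref{thmproduct}.

\step{Contribution from $\tau>1$.}
By \eqref{subadd} and \eqref{identities},
\begin{equation}\label{longterm}
\tau^{-m\sigma}S_p(\tau,N)^2\lesssim\tau^{2\gamma}K_p(N)^2\qquad(\tau\geq1).
\end{equation}
As $\gamma>0$, these terms add up to $O(T^{2\gamma}K_p(N)^2)$.

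\step{Contribution from $\tau\leq1$.}
Call this contribution $\Sigma$. By Lemma \ref{lemshort} and \eqref{identities},
\[
\Sigma\lesssim\sum_{\tau\in\mathcal D,\ \tau\leq1}\tau^{-s_d}K_p(N\sqrt\tau)^2 .
\]
If $p<p_d$, then $s_d<0$ and the sum is $O(K_p(N)^2)$. If $p=p_d$, then $s_d=0$ and there are $O(\log2N)$ terms, each at most $K_p(N)^2$.

If $p>p_d$, then $s_d>\max(0,s_n)$. By \eqref{BD}, there is $\eta>0$ such that $K_p(M)\lesssim M^{s_d-\eta}$ for all $M\geq1$. The term with index $\tau$ is then $O(N^{2s_d}(N^2\tau)^{-\eta})$, and these terms form a convergent geometric series. Altogether,
\begin{equation}\label{shortsum}
\Sigma\lesssim
\begin{cases}
K_p(N)^2&\text{if }p<p_d,\\
K_p(N)^2\log2N&\text{if }p=p_d,\\
N^{2s_d}&\text{if }p>p_d.
\end{cases}
\end{equation}

\step{Conclusion.}
Adding the two contributions proves the upper bounds, for every $\beta$. Conjecture \ref{conjA} follows on inserting \eqref{BD}.
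\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdioph}]
The constant function shows that $S_p(T,N)\gtrsim T^{1/p}$. So the lower bound follows from Theorem \ref{thmproduct} and Lemma \ref{lemeasy}.

If $p\geq p_m$, the upper bound is in Lemma \ref{lemeasy}. If $p\leq p_n$, then $K_p(N)\lesssim N^\epsilon$, and the upper bound follows from Theorem \ref{thmrational}. There remains the case $p_n<p<p_m$. It forces $n=m+1$, and it implies $p_d<p<6$ and $\gamma>0$. We split the sum in Theorem \ref{thmproduct} into three parts.

\step{Contribution from $\tau\leq1$.}
This is $O(N^{2s_d})$ by \eqref{shortsum}.

\step{Contribution from $1<\tau\leq N^{2m}$.}
By \eqref{longterm} and \eqref{BD}, this is $O(N^{4m\gamma+2s_n+\epsilon})$. Since $n=m+1$ and $p>p_n$, we have $\sigma-2\gamma=s_n>0$. Therefore
\[
4m\gamma+2s_n\leq2m\sigma+2s_n=2s_d ,
\]
and the contribution is $O(N^{2s_d+\epsilon})$.

\step{Contribution from $\tau>N^{2m}$.}
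As $2m=2n-2$, Lemma \ref{lemlong} applies. Each term is $O(N^\epsilon\tau^{2\gamma})$, and their sum is $O(N^\epsilon T^{2\gamma})$.
\end{proof}

\section{Extension to spheres}\label{sec:sphere}

Let $Y=\Sph^n$ with $n\geq3$. The spherical harmonics of degree $k$ have eigenvalue $\lambda_k=k(k+n-1)$. We use two published estimates.
\begin{itemize}
\item By Sogge \cite{Sogge}, a spherical harmonic $H_k$ of degree $k$ satisfies $\|H_k\|_{L^p}\lesssim(1+k)^\mu\|H_k\|_{L^2}$, and this bound is attained up to a constant for every $k$.
\item By Burq--G\'erard--Tzvetkov \cite[Proposition 2.9]{BGT}, $S_{p_n}(M^{-1},M)\lesssim1$ for all $M\geq1$.
\end{itemize}
As in \cite{BGT}, we combine the first of these with estimates for exponential sums in the time variable.

\begin{proof}[Proof of Theorem \ref{thmsphere}]
A single spherical harmonic gives $S_p(1,N)\gtrsim N^\mu$, and Lemma \ref{lemeasy} gives $S_p(1,N)\gtrsim N^{s_n}$. The lower bound now follows from \eqref{periodic}, Theorem \ref{thmproduct} and Lemma \ref{lemeasy}.

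For the upper bound we may assume that $p<p_m$. For dyadic $1\leq M\lesssim N$, let $S^M(\tau)$ be the analog of $S_p(\tau,N)$ for data with degrees in the range $M\leq k+1<2M$. There are $O(\log2N)$ values of $M$, and $O(\log2N)$ elements $\tau\leq1$ in $\mathcal D$. Since $\gamma>0$, it suffices by Theorem \ref{thmproduct} to show that
\begin{equation}\label{spheregoal}
\tau^{-m\sigma}S^M(\tau)^2\lesssim N^\epsilon\Big[\max(1,\tau)^{2\gamma}\big(N^{2\mu}+N^{2s_n}\big)+N^{2s_d}\Big]\qquad(\tau\geq N^{-2}).
\end{equation}

\step{Times $\tau\leq M^{-1}$.}
We interpolate the bound of \cite{BGT} with the trivial bounds $\tau^{1/2}$ in $L^2$ and $O(M^{n/2})$ in $L^\infty$. This gives $S^M(\tau)\lesssim\tau^{-s_n/2}$ if $p\leq p_n$, and $S^M(\tau)\lesssim M^{s_n}$ if $p\geq p_n$. The left-hand side of \eqref{spheregoal} is then $O(\tau^{-s_d})$ in the first case and $O(\tau^{-m\sigma}N^{2s_n})$ in the second. Both are $O(1+N^{2s_d})$.

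\step{Exponential sums in time.}
From now on $\tau\geq M^{-1}$. Let $\Lambda_q$ be the norm of the map
\[
(a_k)\longmapsto\sum_{M\leq k+1<2M}a_ke^{-it\lambda_k/2\pi}
\]
from $\ell^2$ to $L^q([0,\tau])$. Consecutive $\lambda_k$ differ by $\gtrsim M$, so $\Lambda_2\lesssim\tau^{1/2}$. Next, $4\lambda_k+(n-1)^2$ is a square, so an integer has $O(M^\epsilon)$ representations as $\lambda_k+\lambda_{k'}$ with $k,k'$ in this range. Hence $\Lambda_4\lesssim M^\epsilon\max(1,\tau)^{1/4}$. Finally, $\Lambda_\infty\lesssim M^{1/2}$.

For $g=\sum H_k$, we take the norm in $t$ first and use Minkowski's inequality:
\[
\|V(t)g\|_{L^p([0,\tau]\times\Sph^n)}\leq\Lambda_p\Big\|\Big(\sum_k|H_k|^2\Big)^{1/2}\Big\|_{L^p}\lesssim\Lambda_pM^\mu\|g\|_{L^2}.
\]
If $p\geq4$, then $\mu=n\sigma-\frac12$ because $n\geq3$, and so $\mu+\frac12-\frac2p=s_n>0$. Interpolating the bounds for $\Lambda_q$, we obtain
\begin{equation}\label{sphereS}
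S^M(\tau)^2\lesssim N^\epsilon\cdot
\begin{cases}
N^{2\mu}\,\tau^{1-4\sigma}&\text{if }p\leq4\text{ and }\tau\leq1,\\
N^{2\mu}\,\tau^{2/p}&\text{if }p\leq4\text{ and }\tau\geq1,\\
N^{2s_n}\max(1,\tau)^{2/p}&\text{if }p\geq4.
\end{cases}
\end{equation}
This proves \eqref{spheregoal} for $\tau\geq1$.

\step{Times $M^{-1}\leq\tau\leq1$.}
If $p\geq4$, then by \eqref{sphereS} the left-hand side of \eqref{spheregoal} is $O(N^{m\sigma+2s_n+\epsilon})$, which is $O(N^{2s_d+\epsilon})$.

If $p\leq4$, it is $O(N^{2\mu+\epsilon}\tau^{1-(m+4)\sigma})$. This is acceptable when $(m+4)\sigma\leq1$. When $(m+4)\sigma>1$, it is $O(N^{2\mu+(m+4)\sigma-1+\epsilon})$, and by \eqref{identities} we need
\[
2\mu+1\leq(m+2n)\sigma .
\]
This is clear if $\mu=n\sigma-\frac12$. If $\mu=\frac{n-1}2\sigma$, it reads $(m+n+1)\sigma\geq1$, which holds because $m+n+1\geq m+4$. The proof is complete.
\end{proof}

\end{document}
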